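\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,microtype}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dmin}{d_{\min}}

\begin{document}
\title{The $(1+\eps)$-KT partition in near-linear time for every constant $\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(1+\eps)$-KT partition of a weighted graph puts two vertices in the same class when no non-trivial cut of weight at most $1+\eps$ times the minimum separates them. Apers, Gawrychowski and Lee computed this partition in randomized time $\Oh(m\log^5 n)$ for $\eps\le 1/16$. Their method uses cuts that 2-respect a spanning tree and cannot reach $\eps=1/2$, and they left larger $\eps$ as an open question. We give a near-linear time randomized algorithm for \emph{every} constant $\eps$. Its running time is $\Oh(m\log^7 n)$ for polynomially bounded integer weights, with only the leading constant depending on $\eps$, and $\Oh(m\log^{\lfloor 2\eps\rfloor+7}n)$ for arbitrary weights. For $\eps<1/2$ and arbitrary weights we give a second algorithm, with running time $\Oh(m\log^2 n+n\log^3 n)$.

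We also treat the threshold $\lambda+\eps\dmin$ of Kawarabayashi and Thorup, where $\lambda$ is the minimum cut weight, $\dmin$ is the minimum weighted degree and $\eps<1$. For polynomially bounded integer weights we obtain time $m^{1+o(1)}$, and we show that near-linear time would give near-linear time for the exact value of an undirected maximum flow.

Our main tool is a covering theorem. In near-linear time we sample a list of \emph{boxes}, each consisting of $\lfloor 2+2\eps\rfloor$ sequences of vertices. Any given near-minimum cut with well-connected sides is, with constant probability, a union of prefixes of the sequences of one box. The cut function can be minimized exactly over a box in near-linear time.
\end{abstract}

\section{Introduction}

Let $G$ be an undirected graph with $n$ vertices, $m$ edges and positive edge weights, and let $\lambda$ be the least weight of a cut of $G$. Karger~\cite{Kar00} showed how to compute $\lambda$ in randomized near-linear time. He finds a few spanning trees, one of which has at most two edges in a minimum cut, and then searches the cuts of this form. His algorithm has since been accelerated~\cite{GMW20,MN20,GMW21,GH26} and derandomized~\cite{HLRW24}.

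A second approach is due to Kawarabayashi and Thorup~\cite{KT19}. Call a cut \emph{trivial} if one of its sides is a single vertex. They shrink a simple graph by contracting sets of vertices that no light non-trivial cut divides. Apers, Gawrychowski and Lee~\cite{AGL22} studied the coarsest contraction of this kind in weighted graphs. Two vertices are in the same class of the \emph{$(1+\eps)$-KT partition} if no non-trivial cut of weight at most $(1+\eps)\lambda$ separates them. When trivial cuts are also allowed, the classes are called \emph{atoms}. The main theorem of~\cite{AGL22} computes both partitions in time $\Oh(m\log^5 n)$ for $0\le\eps\le1/16$. We know of no later improvement to the time or to the range.

The restriction on $\eps$ comes from the method. A tree packing only supplies a tree with at most $\lfloor 2+2\eps\rfloor$ edges in a given near-minimum cut. From $\eps=1/2$ onward, therefore, a search over pairs of tree edges misses cuts. For simple graphs, in contrast, the approach of~\cite{KT19} handles every $\eps<1$, and even the larger threshold $\lambda+\eps\dmin$, where $\dmin$ is the minimum degree. Both extensions are posed as open for weighted graphs in~\cite[Section~7]{AGL22}.

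Other known tools fall short of near-linear time. The atoms for any threshold can be read from a Gomory--Hu tree, but the best algorithms for it take time $m^{1+o(1)}$, for polynomially bounded integer weights~\cite{ALPS23,AKL25}. An approximate Gomory--Hu tree can be built in near-linear time~\cite{LP21,LNPS23}, but it does not tell on which side of the threshold a borderline cut lies. The fast algorithms for $k$-edge-connected components~\cite{HKP07,Kor25} need the cuts to have few edges, whereas a near-minimum cut of a weighted graph can have $\Omega(m)$ edges.

\subsection{Our results}

We compute the $(1+\eps)$-KT partition and the atoms in near-linear time for every constant $\eps$. For polynomially bounded integer weights the power of the logarithm does not depend on $\eps$. For $\eps<1/2$, which includes the whole range of~\cite{AGL22}, we lower the running time to $\Oh(m\log^2 n+n\log^3 n)$. We note three consequences of the algorithms.

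\begin{enumerate}
\item The polygon representation of Bencz\'ur and Goemans~\cite{Ben95,BG08} describes the cuts of weight below $6\lambda/5$, and constructing it requires the atoms. These can now be found in time $\Oh(m\log^2 n+n\log^3 n)$ throughout that range.
\item Given a vertex $r$ and a constant $\alpha$, we find in near-linear time an \emph{exact} minimum cut between $r$ and $v$, simultaneously for all $v$ for which this cut has weight at most $\alpha\lambda$ (Theorem~\ref{thm:single}).
\item For the threshold $\lambda+\eps\dmin$ with $\eps<1$ we give an almost-linear time algorithm, and a reduction from the exact minimum $s$--$t$ cut problem (Section~\ref{sec:app}).
\end{enumerate}

\subsection{Technical overview}

We use the notation of~\cite{AGL22}. Let $\cB_\eps$ be the set of bipartitions given by cuts of weight at most $(1+\eps)\lambda$, and let $\cB_\eps^{nt}$ consist of the non-trivial ones. The \emph{meet} $\bigwedge\cB$ of a family $\cB$ of partitions is their coarsest common refinement. Thus $\bigwedge\cB_\eps^{nt}$ is the KT partition and $\bigwedge\cB_\eps$ is the partition into atoms.

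\begin{theorem}\label{thm:main}
Fix a constant $\eps\ge0$. Given a weighted graph with $n$ vertices and $m$ edges, a randomized algorithm computes $\bigwedge\cB_\eps^{nt}$ and $\bigwedge\cB_\eps$ with high probability in time
\begin{enumerate}
\item[(a)] $\Oh(m\log^6 n\log(nW))$, if the weights are integers at most $W$;
\item[(b)] $\Oh(m\log^{\lfloor2\eps\rfloor+7}n)$, for arbitrary weights;
\item[(c)] $\Oh(m\log^2 n+n\log^3 n)$, for arbitrary weights, if $\eps<1/2$.
\end{enumerate}
\end{theorem}

Put $k=\lfloor2+2\eps\rfloor$. For parts (a) and (b) we avoid searching all cuts with $k$ tree edges. The atoms depend only on cuts that are minimum between some pair of vertices, and both sides of such a cut are well connected. If we add a sparse random sample of edges to the tree, then with constant probability both sides become connected while the cut still has at most $k$ edges. The \emph{flow-augmentation} theorem of Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{KKPW24} then gives at most $k$ paths that each cross the cut once. From these we obtain $k$ sequences of vertices such that one side of the cut is a union of prefixes. To serve all cuts at once, we run the construction in small regions around random seeds. The regions are found by the branching used for important separators~\cite{Mar06,CLL09}, which we make local with random sinks in the spirit of~\cite{FNS20}.

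The sparse graph only locates the cut, and the weights must still be measured in $G$. Unions of prefixes form a lattice on which the cut function is submodular, so Topkis's monotonicity of minimizers~\cite{Top78} permits divide and conquer. This costs a logarithm for each sequence. For integer weights we avoid that cost by encoding the prefixes with infinite arcs, as Ishikawa does~\cite{Ish03}. We show that on the resulting network a variant of Fujishige's maximum adjacency flow algorithm~\cite{Fuj03} gains a $1/k$ fraction of the remaining flow in each linear-time round. A Gomory--Hu recursion with a random pivot, as in~\cite{AKT20,LP21}, then gives the atoms.

To exclude trivial cuts we contract one random edge at each vertex, following Ghaffari, Nowicki and Thorup~\cite{GNT20}. For $\eps<1$ each non-trivial near-minimum cut survives with constant probability. For $\eps\ge1$ a vertex can have almost all its weight across the cut, and we identify such vertices separately.

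Part (c) keeps the plan of~\cite{AL21,AGL22}, which is to find the components of the graph of near-minimum pairs of tree edges. We use min-wise sampling~\cite{Bro97} to split the tree edges into groups that each lie on a path. On a path the cut weights form Monge matrices, as is known from~\cite{MN20,GMW21}, and we find the components for such a matrix from linearly many entries.

\section{Preliminaries}

\paragraph*{Graph notation}
The graph $G=(V,E,w)$ has no parallel edges. We assume it is connected, since otherwise $\lambda=0$ and both partitions follow from the components. For $S\subseteq V$, let $\Delta_G(S)$ be the set of edges leaving $S$ and let $\cost(S)=w(\Delta_G(S))$. If $\emptyset\ne S\ne V$, then $S$ and $V\setminus S$ are the \emph{shores} of a cut, and we name a cut by either shore. We write $w(A,B)$ for the weight between disjoint sets $A$ and $B$, and $\lambda(u,v)$ for the least weight of a cut separating $u$ and $v$. The weighted degree of $v$ is $d(v)=\cost(\{v\})$, and $\dmin=\min_v d(v)\ge\lambda$. The \emph{number} of edges at $v$ is $\deg(v)$, and $\vol(S)=\sum_{v\in S}\deg(v)$.

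With $\oplus$ for symmetric difference, $\Delta(A\oplus B)=\Delta(A)\oplus\Delta(B)$, and so
\begin{equation}\label{eq:xor}
\cost(A\oplus B)=\cost(A)+\cost(B)-2w(\Delta(A)\cap\Delta(B))\enspace.
\end{equation}
For disjoint sets the last term is $2w(A,B)$. The sum $\cost(A)+\cost(B)$ is at least $\cost(A\cap B)+\cost(A\cup B)$ (submodularity) and at least $\cost(A\setminus B)+\cost(B\setminus A)$ (posimodularity).

A cut \emph{$k$-respects} a spanning tree if it contains at most $k$ tree edges. It is a \emph{bond} of a graph $H$ if both shores induce connected subgraphs of $H$. When we contract vertex sets of $G$, we merge parallel edges and add their weights. A cut \emph{survives} if it divides no contracted set. Contraction never decreases the minimum cut weight.

\paragraph*{Conventions}
Arithmetic on weights and sampling from elementary distributions take unit time. Hidden constants, including the one in ``constant probability'', may depend on $\eps$ or on $\alpha=1+\eps$. High probability means $1-n^{-c}$ for any desired constant $c$. When a subroutine runs on a contraction of the input, $n$ and $W$ keep their original values inside logarithms and error bounds.

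\paragraph*{Algorithmic preliminaries}
We need three known results. The first is Karger's tree packing theorem~\cite[Theorem~4.1]{Kar00}. We recall the argument to show that it covers every constant $\alpha$.

\begin{lemma}\label{lem:trees}
Fix $\alpha\ge1$. In time $\Oh(m\log^2 n+n\log^3 n)$ one can find, with high probability, a minimum cut and $\Oh(\log n)$ spanning trees such that every cut of weight at most $\alpha\lambda$ $\lfloor2\alpha\rfloor$-respects a constant fraction of the trees.
\end{lemma}

\begin{proof}
A minimum cut takes time $\Oh(m\log^2 n)$~\cite{GMW20}. For a small constant $\delta$, sample edges at a rate $p$ per unit of weight, where $p\lambda=\Theta(\delta^{-2}\log n)$. With high probability every cut $S$ receives $(1\pm\delta)p\,\cost(S)$ edges~\cite{Kar99}. Capping multiplicities at $\Oh(\log n)$ and taking a sparse certificate~\cite{NI92} leaves $\Oh(n\log n)$ edges and keeps the edge connectivity $\lambda'\ge(1-\delta)p\lambda$. In time $\Oh(n\log^3 n)$, Gabow's algorithm~\cite{Gab95} finds $\lambda'$ spanning trees that use each edge at most twice. A cut of weight at most $\alpha\lambda$ contains on average at most $2\alpha(1+\delta)/(1-\delta)$ edges of a tree. For small $\delta$ this is below $\lfloor2\alpha\rfloor+1$, and Markov's inequality applies.
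\end{proof}

\begin{lemma}[cf.~\cite{GH61}]\label{lem:uncross}
For $v\ne r$, among the shores that contain $v$, avoid $r$ and have weight $\lambda(v,r)$, there is one, $S_{v,r}$, contained in all the others. Moreover:
\begin{enumerate}
\item $S_{v,r}$ and $S_{r,v}$ are disjoint.
\item If $u\in S_{v,r}$, then $S_{u,r}\subseteq S_{v,r}$. If $u\notin S_{v,r}$ and $v\notin S_{u,r}$, then the two sets are disjoint.
\item If $X$ is a shore of a minimum cut between two vertices, then contracting $X$ preserves $\lambda(x,y)$ for all $x,y\notin X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By submodularity these shores are closed under intersection. Item~1 holds because $V\setminus S_{v,r}$ contains $S_{r,v}$. If $u\in S_{v,r}$, submodularity gives $\cost(S_{u,r}\cap S_{v,r})\le\cost(S_{u,r})$, which forces the containment. In the other case of item~2, posimodularity shows that $S_{u,r}\setminus S_{v,r}$ has weight $\lambda(u,r)$, so it equals $S_{u,r}$. Item~3 is the contraction lemma of Gomory and Hu.
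\end{proof}

The third result is undirected flow-augmentation, which we state only for bonds.

\begin{theorem}[{\cite[Theorem~1.1]{KKPW24}}]\label{thm:aug}
Let $J$ be a connected unweighted multigraph with vertices $s,t$, and let $j$ be at least the $s$--$t$ edge connectivity of $J$. In time $j^{\Oh(1)}|E(J)|$, a randomized algorithm outputs a multiset $A$ of new edges and $j$ paths from $s$ to $t$ in $J+A$, no two sharing an edge of $J$. For each bond $S$ of $J$ with $s\in S$, $t\notin S$ and $|\Delta_J(S)|=j$, with probability $2^{-\Oh(j\log j)}$ no edge of $A$ leaves $S$ and each path contains exactly one edge of $\Delta_J(S)$.
\end{theorem}

\section{Data structures}

All cut weights will be evaluated by range searching. The degrees $d(v)$ are computed in advance.

\begin{lemma}\label{lem:range}
An ordered set $R\subseteq V$ can be preprocessed in time $\Oh(\vol(R)\log n)$ so that $\cost(S)$ can be computed in time $\Oh(\log n)$ for any union $S$ of $\Oh(1)$ intervals of $R$.
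\end{lemma}

\begin{proof}
Store each edge inside $R$ as a weighted point whose coordinates are the positions of its ends. The value $\cost(S)$ is $\sum_{v\in S}d(v)$ minus twice the weight inside $S$. The first term comes from prefix sums. The second comes from $\Oh(1)$ rectangle sums, which a two-dimensional range tree supplies within the stated bounds~\cite{Wil85}.
\end{proof}

A matrix $M$ is \emph{Monge} if $M[i,j]+M[i',j']\le M[i,j']+M[i',j]$ for all $i<i'$ and $j<j'$. Transposes and submatrices of Monge matrices are Monge. In the rest of this section, $N$ is the number of rows plus the number of columns, and reading an entry counts as one step.

\begin{lemma}[\cite{AKM87,KMNS17}]\label{lem:monge}
The position of the leftmost minimum in a row of a Monge matrix is non-decreasing in the row index, and all these positions can be found in $\Oh(N)$ steps. After $\Oh(N\log^2N)$ steps of preprocessing, the minimum of any contiguous submatrix can be found in $\Oh(\log^2N)$ steps.
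\end{lemma}

The next lemma takes the place of the Bor\r{u}vka rounds of~\cite{AGL22}.

\begin{lemma}\label{lem:forest}
Let $M$ be Monge, and let $\Gamma$ be the bipartite graph joining row $i$ to column $j$ when $M[i,j]\le\beta$. A spanning forest of $\Gamma$ can be found in $\Oh(N)$ steps.
\end{lemma}

\begin{proof}
Let each row point to the column of its leftmost minimum, and each column to the row of its topmost minimum. Discard the rows and columns whose minimum exceeds $\beta$, as they are isolated in $\Gamma$. Every remaining pointer is an edge of $\Gamma$.

Entries do not increase as we follow pointers. On a cycle they are therefore equal, and the tie-breaking rule makes the row indices non-increasing. So every cycle consists of one row and one column. Let the cycles be $(i_1,j_1),\dots,(i_q,j_q)$ with $i_1<\dots<i_q$. The pointers are monotone, so $j_1<\dots<j_q$. Let $K_h$ be the component of the pointer graph that contains $(i_h,j_h)$.

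By monotonicity, the rows $\ge i_h$ together with the columns $\ge j_h$ are closed under the pointers. Hence for $g<h$ all rows of $K_g$ are below $i_h$ in index, and all its columns are below $j_h$. The reverse holds for $g>h$.

Suppose that an edge $(i,j)$ of $\Gamma$ joins $K_g$ and $K_{g'}$, and that $g<h<g'$. Then $i-i_h$ and $j-j_h$ have opposite signs, so
\[
M[i,j_h]+M[i_h,j]\le M[i,j]+M[i_h,j_h]\enspace.
\]
Each term on the left is at least $M[i_h,j_h]$, so each is at most $M[i,j]\le\beta$. Thus $K_h$ is joined to both $K_g$ and $K_{g'}$. By induction on $g'-g$, only edges between consecutive components are needed.

For each $h$, find the minimum of the submatrix with rows in $K_h$ and columns in $K_{h+1}$, and of the one with the roles exchanged. By Lemma~\ref{lem:monge} this takes $\Oh(N)$ steps in total. Output the pointer edges, and one edge between $K_h$ and $K_{h+1}$ whenever there is one.
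\end{proof}

\section{Single-source near-minimum cuts in near-linear time}\label{sec:single}

Fix $\alpha\ge1$ and put $k=\lfloor2\alpha\rfloor$. To treat parts (a) and (b) of Theorem~\ref{thm:main} together, let
\[
L=\log(nW)\ \text{ for integer weights at most $W$},\qquad L=\log^{k-1}n\ \text{ for arbitrary weights}.
\]

\begin{definition}[box]
A \emph{box} $Q$ consists of $k$ disjoint, possibly empty, sequences $Q_1,\dots,Q_k$ of distinct vertices. Its \emph{region} is the set of all these vertices, and its \emph{volume} is that of its region. For an integer vector $x$ with $0\le x_a\le|Q_a|$, the \emph{member} $Q(x)$ is the set formed by the first $x_a$ vertices of each $Q_a$.
\end{definition}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:single}
Given $r\in V$ and $\beta\le\alpha\lambda$, in time $\Oh(mL\log^3 n)$ we can find with high probability all $v$ with $\lambda(v,r)\le\beta$. For each of them we obtain $S_{v,r}$ as a member $Q(x)$ of a stored box.
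\end{theorem}

The proof uses only one structural property of the sets $S_{v,r}$.

\begin{definition}[solid]
A cut is \emph{solid} if $w(A,B)\ge\lambda/4$ whenever one of its shores is partitioned into non-empty sets $A$ and $B$.
\end{definition}

\begin{proposition}\label{prop:solid}
A minimum cut between two vertices is solid. So is every cut of weight at most $3\lambda/2$.
\end{proposition}

\begin{proof}
If a shore $S$ is partitioned into $A$ and $B$, then $2w(A,B)=\cost(A)+\cost(B)-\cost(S)$. In the second case this is at least $\lambda/2$. In the first case, one of the two vertices lies in $S$, say in $A$. Then $A$ also separates the two vertices, so $\cost(A)\ge\cost(S)$ and $2w(A,B)\ge\lambda$.
\end{proof}

\begin{theorem}\label{thm:cover}
Given $r\in V$, in time $\Oh(m\log^3 n)$ we can sample a list of boxes of total volume $\Oh(m\log n)$ whose regions avoid $r$. Each shore $S\not\ni r$ of a solid cut of weight at most $\alpha\lambda$ is a member of some box in the list with constant probability.
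\end{theorem}

We prove Theorem~\ref{thm:cover} in the next three subsections, and then show how to search a box.

\subsection{From solid cuts to bonds}

\begin{lemma}\label{lem:bond}
In time $\Oh(m\log^3 n)$ we can sample a connected spanning subgraph $H$ of $G$ such that each solid cut of weight at most $\alpha\lambda$ is, with constant probability, a bond of $H$ with at most $k$ edges.
\end{lemma}

\begin{proof}
Choose a uniformly random tree $T$ from Lemma~\ref{lem:trees}. Sample each edge $e$ of $G$ independently with probability $1-\exp(-w(e)/\lambda)$, and let $H$ consist of $T$ and the sampled edges.

With constant probability the given cut $k$-respects $T$. Fix such a $T$. Deleting the cut edges breaks $T$ into at most $k+1$ pieces, each within a shore. Call two pieces of the same shore \emph{linked} if the weight between them is at least $\lambda/(4k^2)$. A bipartition of the pieces of one shore has at most $k^2$ pairs across it, and their total weight is at least $\lambda/4$. So some pair across it is linked. We can therefore fix at most $k-1$ links that connect the pieces within each shore.

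Each of these links receives a sampled edge with probability at least $1-\exp(-1/(4k^2))$. No edge of the cut is sampled with probability at least $\exp(-\alpha)$. These events concern disjoint edge sets and so are independent. When they all occur, the cut is a bond of $H$ with at most $k$ edges.
\end{proof}

\subsection{Enclosing a bond in a small region}

We regard $H$ as unweighted. Volumes are still measured in $G$.

\begin{lemma}\label{lem:region}
Given $H$, vertices $s,r$ and $\nu\ge1$, in expected time $\Oh(\nu)$ we can sample a set $R\subseteq V\setminus\{r\}$ of expected volume $\Oh(\nu)$ with the following property. If $s\in S$, $r\notin S$, $H[S]$ is connected, $|\Delta_H(S)|\le k$ and $\vol(S)\le\nu$, then $S\subseteq R$ with probability at least $1/2$.
\end{lemma}

\begin{algorithm}[ht]
\caption{$\textsc{Grow}(A)$, for a non-empty set $A$ containing no sink}\label{alg:grow}
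\begin{algorithmic}[1]
\State Run the augmenting path algorithm in $H$ from $A$ to the sinks, with unit capacities. End each search at the first sink it meets. If $k+1$ paths are found, return.
\State Let $X$ be the set of vertices reachable from $A$ in the residual graph.
\While{some edge $\{x,y\}$ of $H$ with $x\in X$, $y\notin X$ is not blocked}
\State Search from $y$ in the residual graph outside $X$, ending at the first sink.
\State If a sink is met, declare $\{x,y\}$ blocked. Otherwise add the vertices reached to $X$.
\EndWhile
\State Add $X$ to $R$.
\State For each edge $\{x,y\}$ of $H$ with $x\in X$, $y\notin X$ and $y$ not a sink, call $\textsc{Grow}(X\cup\{y\})$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
Make $r$ a \emph{sink}, and make each other vertex $v$ a sink independently with probability $p_v=\min\{1,\deg(v)/(2\nu)\}$. The coin of a vertex is tossed only when the vertex is first encountered. Start with $R=\emptyset$, and call $\textsc{Grow}(\{s\})$ from Algorithm~\ref{alg:grow} unless $s$ is a sink. Each call starts with zero flow and no blocked edges.

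\emph{Running time.} Consider a call that finds a maximum flow of value $j\le k$. Throughout the loop, $X$ contains $A$, contains no sink and is left by no residual arc. Hence $X$ is a minimum cut between $A$ and the sinks, and $|\Delta_H(X)|=j$. The outer end $y$ of a blocked edge reaches a sink in the residual graph, so it lies in no such minimum cut.

This has two consequences. A blocked edge stays in $\Delta_H(X)$, so at most $j$ edges become blocked. Also, the maximum flow in each recursive call exceeds $j$. The recursion thus has depth at most $k+1$ and branching at most $k$. In each of the $\Oh(1)$ calls at most $2k+1$ searches meet a sink, so $\Oh(1)$ sinks are encountered in all.

Let $\mu$ be the total volume of the non-sinks encountered. Only their adjacency lists are read, and within a call the searches that meet no sink visit disjoint sets. So the time is $\Oh(\mu+1)$, and $\vol(R)\le\mu$. Whether $v$ is encountered is independent of its own coin, and $(1-p_v)\deg(v)\le2\nu p_v$. Summing over $v$ shows that $\mathbb{E}[\mu]$ is at most $2\nu$ times the expected number of sinks encountered. This is $\Oh(\nu)$.

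\emph{Correctness.} Since $\sum_{v\in S}p_v\le1/2$, with probability at least $1/2$ the set $S$ contains no sink. Assume so. Call an invocation $\textsc{Grow}(A)$ \emph{good} if $|\Delta_H(S\cup A)|\le k$. The first invocation is good. In a good invocation the flow is at most $k$, so the final set $X$ is computed. The set $(S\cup A)\cap X$ separates $A$ from the sinks and therefore has at least $|\Delta_H(X)|$ outgoing edges. Submodularity gives
\[
|\Delta_H(S\cup X)|\le|\Delta_H(S\cup A)|+|\Delta_H(X)|-|\Delta_H((S\cup A)\cap X)|\le k\enspace.
\]
If $S\not\subseteq X$, then, as $H[S]$ is connected and $s\in S\cap X$, some edge leads from $X$ to a vertex $y\in S\setminus X$. The invocation $\textsc{Grow}(X\cup\{y\})$ is made and is good. The recursion is finite, so some good invocation has $S\subseteq X\subseteq R$.
\end{proof}

\subsection{From regions to boxes}

\begin{lemma}\label{lem:box}
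Given $H$ and $s\in R\subsetneq V$, in time $\Oh(\vol(R))$ we can sample a box with region contained in $R$ such that the following holds. Each bond $S$ of $H$ with $s\in S\subseteq R$ and $|\Delta_H(S)|\le k$ is a member of the box with constant probability.
\end{lemma}

\begin{proof}
Obtain $J$ from $H$ by merging $V\setminus R$ into a vertex $t$, keeping parallel edges. Then $S$ is a bond of $J$ with the same number of edges. Choose $j\in\{1,\dots,k\}$ uniformly. If $J$ has more than $j$ edge-disjoint $s$--$t$ paths, return the empty box. Otherwise let $P_1,\dots,P_j$ be the paths from Theorem~\ref{thm:aug}.

Delete from $J$ all edges used by the paths. As $J$ is connected, every remaining component contains a vertex of some path. Assign each component to one path $P_a$ that visits it. Form $Q_a$ by listing the components assigned to $P_a$ in the order in which $P_a$ first visits them. Vertices within a component are listed arbitrarily, and $t$ is omitted.

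With constant probability $j=|\Delta_J(S)|$ and the event of Theorem~\ref{thm:aug} occurs. Then the $j$ paths use all $j$ edges of $\Delta_J(S)$, so each component lies inside $S$ or outside it. Each path starts in $S$, leaves it once and does not return. Hence the components inside $S$ come first in every $Q_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Sample $H$ by Lemma~\ref{lem:bond}. For each power of two $\nu$ with $1\le\nu<4m$, draw $\lceil2m/\nu\rceil$ seeds, choosing a vertex $s$ with probability $\deg(s)/(2m)$. For each seed, sample $R$ by Lemma~\ref{lem:region} and, if $s\in R$, a box by Lemma~\ref{lem:box}. The expected total volume, and the expected time after $H$ is built, are $\Oh(m\log n)$.

Given $S$, take the $\nu$ with $\nu/2<\vol(S)\le\nu$. With constant probability $S$ is a bond of $H$ with at most $k$ edges. Independently, some seed for $\nu$ lies in $S$ with probability at least $1-e^{-1/2}$. For the first such seed, the two lemmas make $S$ a member of the box with constant probability.

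To get worst-case bounds, abort when the time or volume exceeds a large constant times its expected bound. By Markov's inequality we can choose the constant so that at most half the success probability is lost.
\end{proof}

\subsection{Minimizing over a box}

Union and intersection of members correspond to the coordinatewise maximum $x\vee y$ and minimum $x\wedge y$. So $f(x)=\cost(Q(x))$ is \emph{submodular}, meaning that $f(x\vee y)+f(x\wedge y)\le f(x)+f(y)$. A \emph{grid} is a set $\{x\in\mathbb{Z}^k:\ell\le x\le h\}$, and its \emph{length} is $1+\sum_a(h_a-\ell_a)$. The minimizers of a submodular function on a grid are closed under $\wedge$, so there is a least minimizer.

\begin{lemma}[cf.~\cite{Top78}]\label{lem:grid}
Let $f$ be submodular on a grid of fixed dimension $k\ge1$ and length $N$. Let $x^i$ be its least minimizer on the slice $x_1=i$. All the $x^i$, and the least minimizer on the whole grid, can be found with $\Oh(N\log^{k-1}(2N))$ evaluations of $f$ and other steps.
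\end{lemma}

\begin{proof}
Let $i<i'$. The point $x^i\vee x^{i'}$ is in slice $i'$, so its value is at least $f(x^{i'})$. Submodularity gives $f(x^i\wedge x^{i'})\le f(x^i)$. As $x^i\wedge x^{i'}$ is in slice $i$, we conclude that $x^i\le x^{i'}$.

For $k=1$, evaluate every point. For $k>1$, find $x^i$ for the middle value of $i$ by induction on the dimension. Then recurse on the two grids $\{x:x\le x^i,\ x_1<i\}$ and $\{x:x\ge x^i,\ x_1>i\}$ inside the current one. By the first paragraph they contain the remaining slice minimizers.

The recursion has depth $\Oh(\log(2N))$. At any one depth there are at most $N$ grids, and their ranges in each coordinate overlap only at endpoints. Their lengths therefore sum to $\Oh(N)$, which gives the bound. The least minimizer on the whole grid is the first $x^i$ of minimum value.
\end{proof}

For integer weights a slice can be solved without induction on the dimension.

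\begin{lemma}\label{lem:flow}
Suppose the weights are integers at most $W$. Let $Q$ be a box, let $\ell\le h$, and call the vertices of $D=Q(h)\setminus Q(\ell)$ \emph{free}. The least minimizer of $\cost(Q(x))$ over $\ell\le x\le h$ can be found in time $\Oh((\vol(D)+1)\log(nW))$.
\end{lemma}

\begin{proof}
Build a network from the edges that meet $D$. Replace $Q(\ell)$ by a source $s$, replace $V\setminus Q(h)$ by a sink $t$, and replace each edge by two opposite arcs. The free vertices form $k$ sequences, and we append $t$ to the first. Add an arc of infinite capacity from each vertex of a sequence to its predecessor.

The finite $s$--$t$ cuts correspond to the members $Q(x)$ with $\ell\le x\le h$, and their capacities differ from $\cost(Q(x))$ by a constant. So it suffices to find a maximum flow and take the vertices reachable from $s$ in the residual network. Suppose the current residual network has maximum flow value $\Phi>0$. We find in linear time an integral flow of value at least $\Phi/k$ in it. As $\Phi\le n^2W$ initially, $\Oh(k\log(nW))$ such rounds suffice.

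\emph{Forward pass.} We build a list $v_0=s,v_1,\dots,v_p=t$. Given $X=\{v_0,\dots,v_{i-1}\}$, group the residual arcs leaving $X$ by the sequence containing their head. Let $A_i$ be the group of largest total capacity, and let $v_i$ be the first vertex outside $X$ in the corresponding sequence. Stop when $v_i=t$. The set $X$ contains a prefix of each sequence, so no infinite arc leaves it. It separates $s$ from $t$, so $A_i$ has capacity at least $\Phi/k$. Let $\eta\ge\Phi/k$ be the least capacity of any $A_i$.

\emph{Backward pass.} Give $t$ demand $\eta$ and all other vertices demand zero. For $i=p,\dots,1$, meet the demand of $v_i$ by sending flow along arcs of $A_i$ with spare capacity, and then from their heads to $v_i$ along infinite arcs. Add the amount sent on each arc of $A_i$ to the demand of its tail.

When we come to $v_i$, the demands of $v_0,\dots,v_i$ sum to $\eta$. Any flow already on an arc of $A_i$ is part of the demand of its tail, which is one of $v_0,\dots,v_{i-1}$. So the arcs of $A_i$ carry at most $\eta$ minus the demand of $v_i$, and they have enough spare capacity. At the end all the demand is at $s$, and we have a flow of value $\eta$.

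\emph{Implementation.} The forward pass keeps one capacity counter per sequence, and updates the counters from the arcs at $v_i$. The backward pass keeps one stack of arcs per sequence. Initially the stack holds the arcs into the unlisted vertices of that sequence, and the arcs into $v_i$ are pushed when we come to $v_i$. We pop the top arc if it is saturated or its tail is not among $v_0,\dots,v_{i-1}$, since such an arc is never usable again. Otherwise it belongs to $A_i$, and using it either saturates it or meets the demand. The flows on the infinite arcs are recovered by prefix sums at the end. Both passes take linear time.
\end{proof}

\subsection{Single-source algorithm}

We compare shores by their \emph{key} $(\cost(S),|S|)$, in lexicographic order. Among all sets that contain $v$ and avoid $r$, the set $S_{v,r}$ is the only one with the least key.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
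We first explain how to process one box $Q$ with region $R$. For each sequence $Q_a$ and each $i$, compute the least minimizer of $\cost(Q(x))$ on the slice $x_a=i$, together with its key.

For arbitrary weights, Lemmas~\ref{lem:range} and~\ref{lem:grid} do this in time $\Oh(\vol(R)\log^k n)$. For integer weights, use the recursion in the proof of Lemma~\ref{lem:grid}, but solve each middle slice by Lemma~\ref{lem:flow}. The grids at one depth have disjoint sets of free vertices, so each depth takes time $\Oh(\vol(R)\log(nW))$. In both cases the box takes time $\Oh(\vol(R)L\log n)$.

Using suffix minima, offer to the $i$th vertex of $Q_a$ the set of least key among the minimizers of the slices $x_a=i'$ with $i'\ge i$. Every set offered to $v$ contains $v$ and avoids $r$. Suppose $S_{v,r}$ is a member of $Q$, and let $v\in Q_a$. All members of its slice in coordinate $a$ contain $v$, so $S_{v,r}$ is the least minimizer of that slice. Hence it is the set offered to $v$.

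Now apply Theorem~\ref{thm:cover} $\Oh(\log n)$ times, process all the boxes, and keep the best offer to each vertex. By Proposition~\ref{prop:solid} and a union bound, with high probability this offer is $S_{v,r}$ whenever $\lambda(v,r)\le\beta$. No other vertex receives an offer of weight at most $\beta$. The total volume is $\Oh(m\log^2 n)$ and $L\ge\log n$, so the time is $\Oh(mL\log^3 n)$.
\end{proof}

\section{KT partition algorithm}

Let $\alpha=1+\eps$, and let $k$ and $L$ be as in Section~\ref{sec:single}. We work with any threshold $\beta\le\alpha\lambda$ and call a cut \emph{cheap} if its weight is at most $\beta$. The inequality $\beta\le\alpha\lambda$ remains true in every contraction of $G$.

\subsection{The meet of all cheap cuts}

Being separated by no cheap cut is an equivalence relation. We find its classes by a Gomory--Hu recursion. The random pivot is used as in~\cite{AKT20}, and the edges are counted as in~\cite{LP21}.

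\begin{lemma}\label{lem:atoms}
The meet of all cheap cuts can be computed with high probability in time $\Oh(mL\log^5 n)$.
\end{lemma}

\begin{proof}
An instance consists of a contraction of $G$ and a non-empty set $U$ of uncontracted vertices, called terminals. Initially $U=V$. If $|U|=1$, output $U$. Otherwise choose $r\in U$ uniformly and apply Theorem~\ref{thm:single}. We may assume that all these applications succeed. Output the class $U_0=\{r\}\cup\{v\in U:\lambda(v,r)>\beta\}$.

Consider the sets $S_{v,r}$, for $v\in U\setminus U_0$, that contain at most $|U|/2$ terminals, and let $\cL$ consist of the maximal ones. They are disjoint by Lemma~\ref{lem:uncross}. To find them, count terminals by prefix sums in the stored boxes and scan the sets by decreasing size. List $S_{v,r}$ explicitly only if $v$ is in no set listed so far. Then make the following recursive calls.
\begin{itemize}
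\item For each $S\in\cL$, contract $V\setminus S$ and use the terminals $U\cap S$.
\item If $U'=U\setminus(U_0\cup\bigcup\cL)$ is non-empty, contract each $S\in\cL$ and use the terminals $U'$.
\end{itemize}
Terminals sent to different calls are separated by a cheap cut in $\cL$. Within a call, the values $\lambda(x,y)$ between terminals are preserved by item~3 of Lemma~\ref{lem:uncross}, applied to one set at a time. So the output is correct.

\emph{Depth.} Let $q=|U|$. By item~1 of Lemma~\ref{lem:uncross}, for each pair $u,v$ of terminals at most one of $S_{u,v}$ and $S_{v,u}$ contains more than $q/2$ terminals. Hence $\mathbb{E}|U'|\le q/2$. The squared numbers of terminals in the recursive calls sum to at most $(q/2)(q-|U'|)+q|U'|$, which has expectation at most $3q^2/4$. The expected sum of squares at depth $i$ is thus at most $(3/4)^in^2$. The depth is therefore $\Oh(\log n)$ with high probability.

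\emph{Size.} Each call outputs a class, so there are at most $n$ calls. Each set in $\cL$ gives one call and creates at most two vertices. So the instances at one depth have at most $3n$ vertices in total.

Mark each vertex made by contracting a set $V\setminus S$, and each vertex made by contracting a set that contains a marked vertex. The number of marked vertices in an instance grows only in calls of the first kind, and then by at most one, while the number of terminals halves. So an instance has at most $\log n$ marked vertices, and at one depth $\Oh(n\log n)$ edges have a marked end. An edge with two unmarked ends comes from such an edge of the parent, and each of those passes in this form to at most one child. So there are at most $m$ of them at one depth.

The instances thus have $\Oh((m+n\log n)\log n)=\Oh(m\log^2 n)$ edges in all, and Theorem~\ref{thm:single} gives the running time.
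\end{proof}

\subsection{Removing the trivial cuts}

A \emph{1-out contraction}~\cite{GNT20} of $G$ is obtained as follows. Each vertex independently chooses an incident edge with probability proportional to its weight, and all chosen edges are contracted. Every vertex of the result represents at least two vertices of $G$. Hence \emph{every} cut of the result is a non-trivial cut of $G$.

\begin{definition}[loose, firm]
Let $0<\gamma<1$. A vertex $u$ in a shore $S$ is \emph{$\gamma$-loose} in the cut if $w(\{u\},S\setminus\{u\})<\gamma d(u)$. A cut is \emph{$\gamma$-firm} if neither shore has a $\gamma$-loose vertex.
\end{definition}

\begin{lemma}\label{lem:firm}
A $\gamma$-firm cut of weight at most $c\,\dmin$ survives a 1-out contraction with probability at least $\gamma^{2c/(1-\gamma)}$. If $\eps<1$, then every non-trivial cut of weight at most $\lambda+\eps\dmin$ is $(1-\eps)/2$-firm.
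\end{lemma}

\begin{proof}
Let $x_u$ be the fraction of $d(u)$ that crosses the cut. Then $x_u\le1-\gamma$ and $\sum_ux_u\le2c$. By convexity, $1-x\ge\gamma^{x/(1-\gamma)}$ for $0\le x\le1-\gamma$. The survival probability $\prod_u(1-x_u)$ is therefore at least $\gamma^{2c/(1-\gamma)}$.

For the second claim, let $u$ be in the shore $S$. The set $S\setminus\{u\}$ is non-empty, so by~\eqref{eq:xor}
\[
2w(\{u\},S\setminus\{u\})=d(u)+\cost(S\setminus\{u\})-\cost(S)\ge d(u)-\eps\dmin\ge(1-\eps)d(u)\enspace.\qedhere
\]
\end{proof}

For $\eps<1$, Lemmas~\ref{lem:atoms} and~\ref{lem:firm} already give parts (a) and (b) of Theorem~\ref{thm:main}. The next subsection is needed only for $\eps\ge1$.

\subsection{Loose vertices}

Assume $n\ge6$ and set $\gamma=1/(32\alpha)$. We begin with the cheap shores of size two, which we call \emph{cheap pairs}. A vertex that lies in two cheap pairs is a singleton class of their meet.

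\begin{lemma}\label{lem:pairs}
The meet of all cheap pairs can be computed in time $\Oh(m)$.
\end{lemma}

\begin{proof}
For each $u$, test $\{u,v\}$ for all neighbors $v$ of $u$, and for the two vertices $v\ne u$ of least weighted degree. Suppose a cheap pair $\{u,v\}$ is never tested. Then $u$ and $v$ are not adjacent, so $d(u)+d(v)\le\beta$. It follows that both low-degree tests succeed for $u$, and likewise for $v$. So $u$ and $v$ are singletons in the meet of the pairs found, and $\{u,v\}$ is not needed. The meet of the $\Oh(m)$ pairs found is computed by partition refinement.
\end{proof}

\begin{definition}[witness]
A cut $C$ is a \emph{witness} for a vertex $u$ if both $C$ and $C\oplus\{u\}$ are non-trivial cheap cuts.
\end{definition}

Every other vertex is separated from $u$ by one of these two cuts. So a vertex with a witness is a singleton class of the KT partition. Writing $\chi_u(C)$ for the weight of the edges at $u$ that cross $C$, equation~\eqref{eq:xor} gives
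\begin{equation}\label{eq:flip}
\cost(C\oplus\{u\})=\cost(C)+d(u)-2\chi_u(C)\enspace.
\end{equation}

\begin{lemma}\label{lem:boxwitness}
Given a box with two sequences and region $R$, in time $\Oh(\vol(R)\log^4 n)$ we can find a set of vertices that all have witnesses. The set includes every $u$ in $R$ or adjacent to $R$ for which some member $C$ of the box is a witness with $\chi_u(C)\le d(u)/6$.
\end{lemma}

\begin{proof}
The matrix $\cost(Q(i,j))$ is Monge by submodularity. Lemmas~\ref{lem:range} and~\ref{lem:monge} let us find its minimum on any rectangle in time $\Oh(\log^3 n)$, after preprocessing in time $\Oh(\vol(R)\log^3 n)$.

Fix $u$ in $R$ or adjacent to it, and let $t_u$ be the number of its neighbors in $R$. The members that contain $u$ form a rectangle of indices, and so do those that avoid $u$. On each of the two rectangles,
\[
\chi_u(Q(i,j))=a_0+a_1(i)+a_2(j)\enspace,
\]
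where the three terms count the crossing edges from $u$ to $V\setminus R$, to $Q_1$ and to $Q_2$. The functions $a_1,a_2$ are monotone, with at most $t_u$ steps. One scan of the adjacency lists of $R$ constructs them for all $u$.

Call $(i,j)$ \emph{admissible} if each of the three terms is at most $d(u)/6$, and both $Q(i,j)$ and $Q(i,j)\oplus\{u\}$ have size between $2$ and $n-2$. The first condition defines a subrectangle. The size conditions have the form $i+j\ge c$ or $(|Q_1|-i)+(|Q_2|-j)\ge c$ with $c\le3$. So the admissible indices are a union of $\Oh(1)$ rectangles.

We report $u$ if some admissible member $C$ has $\cost(C\oplus\{u\})\le\beta$. In that case $\chi_u(C)\le d(u)/2$, so $C$ is cheap by~\eqref{eq:flip} and is a witness. Conversely, a witness as in the statement is admissible.

It remains to minimize~\eqref{eq:flip} over one rectangle. Split its rows and columns into $\Oh(t_u+1)$ intervals on which $a_1$ and $a_2$ are constant. The minimum of~\eqref{eq:flip} on one resulting block takes one rectangle query. These block minima are a submodular function of the two interval indices. Indeed, \eqref{eq:flip} is submodular in $(i,j)$, and the map from a point to its block commutes with $\vee$ and $\wedge$. By Lemma~\ref{lem:grid}, $\Oh((t_u+1)\log n)$ queries suffice. Finally, $\sum_u(t_u+1)=\Oh(\vol(R))$.
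\end{proof}

Two sequences are enough even when $\alpha$ is large. The reason is that a suitable witness becomes nearly minimum after at most three edge contractions. Vaughn~\cite{Vau26} similarly uses a few contractions to destroy unusually light cuts, for the minimum 4-cut problem.

\begin{lemma}\label{lem:loose}
In time $\Oh(m\log^6 n)$ we can find a set $Y$ of vertices that all have witnesses. With high probability, $Y$ contains every vertex that lies in at most one cheap pair and is $\gamma$-loose in a cheap cut whose shores both have size at least three.
\end{lemma}

\begin{proof}
Repeat the following trial $\Oh(\log n)$ times.
\begin{enumerate}
\item Put $G_0=G$. For $i=0,\dots,3$, find a minimum cut $C_i$ of $G_i$. For $i<3$, obtain $G_{i+1}$ by contracting one edge of this cut, chosen with probability proportional to its weight.
\item Use~\eqref{eq:flip} to add to $Y$ each vertex for which some $C_i$ is a witness.
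\item Apply Theorem~\ref{thm:cover} to each $G_i$, with any root and with $9/8$ in place of $\alpha$. This gives boxes with two sequences. Replace each contracted vertex in a sequence by the vertices it represents, and add to $Y$ the vertices found by Lemma~\ref{lem:boxwitness}.
\end{enumerate}
Undoing three contractions changes volumes by only a constant factor, so a trial takes time $\Oh(m\log^5 n)$. Let $u$ be as in the statement. We show that one trial finds $u$ with constant probability.

Let $S$ be the shore in which $u$ is loose, and put $B=S\setminus\{u\}$ and $\theta=\beta-d(u)$. We have $\chi_u(B)<\gamma d(u)$. By~\eqref{eq:flip}, $\cost(B)<\cost(S)$, so $B$ is a witness for $u$. Also $(1-\gamma)d(u)\le\cost(S)\le\alpha\lambda$, so $d(u)\le2\alpha\lambda$. Hence
\begin{equation}\label{eq:B}
\cost(B)\le\theta+2\chi_u(B)\le\theta+\lambda/8\enspace.
\end{equation}

Let $\{u,y\}$ be the cheap pair containing $u$; if there is none, choose $y\ne u$ arbitrarily. Call the three cuts $\{u\}$, $\{y\}$ and $\{u,y\}$ \emph{exceptional}. None of them is a witness for $u$. We claim that every other cut $C$ with $\cost(C)\le\theta$ is a witness. Take the shore $C$ that avoids $u$. Both $C$ and $C\cup\{u\}$ have weight at most $\beta$, so $C$ is a witness if $2\le|C|\le n-3$. If $|C|=n-1$, the cut is $\{u\}$. If $|C|=1$ or $|C|=n-2$, then $C\cup\{u\}$ or $V\setminus C$, respectively, is a cheap pair containing $u$. It must be $\{u,y\}$, so the cut is exceptional. This proves the claim.

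If some witness for $u$ has weight at most $\theta$, let $B^*$ be a witness of least weight. Otherwise let $B^*=B$. In either case, the claim and~\eqref{eq:B} give
\begin{equation}\label{eq:gap}
\cost(C)\ge\cost(B^*)-\lambda/8\qquad\text{for every non-exceptional cut }C\enspace.
\end{equation}
The exceptional cuts together with the empty set are closed under $\oplus$. So if $C$ is exceptional, then $C\oplus B^*$ is a non-exceptional cut. By~\eqref{eq:xor} and~\eqref{eq:gap},
\[
2w(\Delta(C)\cap\Delta(B^*))=\cost(C)+\cost(B^*)-\cost(C\oplus B^*)\le\cost(C)+\lambda/8\le\tfrac98\cost(C)\enspace.
\]
Thus $B^*$ survives the contraction of a random edge of an exceptional cut with probability at least $7/16$. Each contraction destroys the cut $C_i$, so the four cuts $C_i$ are distinct and one is non-exceptional. Let $i$ be the first such index. With probability at least $(7/16)^3$, the cut $B^*$ survives in $G_i$. Assume it does.

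If $\cost(C_i)\le\theta$, then $C_i$ is a witness and step~2 finds $u$. Otherwise $\cost(B^*)\ge\cost(C_i)>\theta$, so $B^*=B$. By~\eqref{eq:gap}, its weight is at most $9/8$ times the minimum cut weight of $G_i$. It is solid in $G_i$ by Proposition~\ref{prop:solid}. So with constant probability $B$ or $V\setminus B$ is a member of a box in step~3. Since $\cost(B)>\theta$, inequality~\eqref{eq:B} shows that $u$ has a neighbor in $B$. In both cases, then, $u$ is in the region of the box or adjacent to it. As $\chi_u(B)\le d(u)/6$, Lemma~\ref{lem:boxwitness} finds $u$.
\end{proof}

\subsection{Cuts that 2-respect a tree}

For $\eps<1/2$, the following lemma replaces both Section~\ref{sec:single} and the recursion of Lemma~\ref{lem:atoms}.

\begin{lemma}\label{lem:two}
Let $T$ be a spanning tree of $G$ and let $\beta\le3\lambda/2$. In time $\Oh(m\log n+n\log^2 n)$ we can sample a list of $\Oh(n\log n)$ cheap cuts, each specified by its one or two edges in $T$. Each cheap cut that 2-respects $T$ is a symmetric difference of listed cuts with probability at least $1/7$.
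\end{lemma}

\begin{proof}
Root $T$ and apply Lemma~\ref{lem:range} to its preorder. Any cut that 2-respects $T$ can then be evaluated in time $\Oh(\log n)$. For $e\in E(T)$, let $D_e$ be the set of edges of $G$ whose tree path contains $e$. This is the cut whose only tree edge is $e$, and $D_e\oplus D_f$ is the cut whose tree edges are $e$ and $f$. List all cheap cuts $D_e$.

Give each edge $g$ of $G$ an independent exponential random variable of rate $w(g)$, and sort the edges by these values. Let $\pi(e)$ be the first edge of $D_e$, and group the tree edges by $\pi$. The group of $g$ lies on the tree path of $g$. To compute the groups, process the edges $g$ in order and contract the remaining edges on the tree path of each. These edges are found by climbing from both ends of $g$ with a union-find structure. This gives all groups, each in path order, in time $\Oh(m\log n)$.

Suppose $D_e\oplus D_f$ is cheap. We have $\pi(e)=\pi(f)$ when the first edge of $D_e\cup D_f$ is in $D_e\cap D_f$. The probability of this event is
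\[
\frac{w(D_e\cap D_f)}{w(D_e\cup D_f)}=\frac{w(D_e)+w(D_f)-w(D_e\oplus D_f)}{w(D_e)+w(D_f)+w(D_e\oplus D_f)}\ge\frac{2\lambda-\beta}{2\lambda+\beta}\ge\frac17\enspace.
\]

Now consider a group $e_1,\dots,e_p$ in path order. Deleting it breaks $T$ into parts $V_0,\dots,V_p$, in this order. For $i<j$, the cut $D_{e_i}\oplus D_{e_j}$ has shore $V_i\cup\dots\cup V_{j-1}$. Let $c(i,j)$ be its weight, and let $h=\lfloor p/2\rfloor$. For $i<i'\le h<j<j'$, submodularity gives
\[
c(i,j')+c(i',j)\le c(i,j)+c(i',j')\enspace.
\]
So the matrix $(c(i,j))_{i\le h<j}$ is Monge once its rows are reversed. List the cuts in the spanning forest given by Lemma~\ref{lem:forest}, and recurse on the two halves of the group. Over all groups this reads $\Oh(n\log n)$ entries and lists $\Oh(n\log n)$ cuts.

If $D_e\oplus D_f$ is cheap and $\pi(e)=\pi(f)$, then $e$ and $f$ are a row and a column of one of these matrices. They are joined by a path in its forest. The symmetric difference of the cuts on that path is $D_e\oplus D_f$.
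\end{proof}

\subsection{Proof of the main theorem}

\begin{algorithm}[ht]
\caption{$(1+\eps)$-KT partition for any constant $\eps$}\label{alg:kt}
\begin{algorithmic}[1]
\State Compute $\lambda$ and set $\beta=(1+\eps)\lambda$.
\State Sample $\Oh(\log n)$ 1-out contractions. In each, compute the meet of the cheap cuts by Lemma~\ref{lem:atoms}, and view it as a partition of $V$.
\State Compute the meet of the cheap pairs by Lemma~\ref{lem:pairs}.
\State Compute $Y$ by Lemma~\ref{lem:loose}, and form the partition into $V\setminus Y$ and the singletons of $Y$.
\State Output the meet $\cP$ of the partitions from steps 2--4.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=(1+\eps)\lambda$. It is enough to compute $\bigwedge\cB_\eps^{nt}$, because $\bigwedge\cB_\eps$ is obtained from it by splitting off each vertex $v$ with $d(v)\le\beta$. Graphs with fewer than six vertices are solved by enumeration.

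For (a) and (b) we run Algorithm~\ref{alg:kt}, and assume that all its subroutines succeed. Any two vertices separated in steps 2--4 are separated by a non-trivial cheap cut. It remains to show that every non-trivial cheap shore is a union of classes of $\cP$.

By Lemma~\ref{lem:firm}, a $\gamma$-firm cheap cut survives each contraction with constant probability. For each pair of vertices separated by such a cut, fix one that separates them. By a union bound over the pairs, with high probability step~2 separates them all. This settles the $\gamma$-firm cuts, and step~3 settles the cuts with a shore of size two.

For the other cuts we use induction on the weight. Such a cut has both shores of size at least three, and one shore $S$ has a $\gamma$-loose vertex $u$. Either $u$ lies in two cheap pairs or $u\in Y$, so $\{u\}$ is a class of $\cP$. By~\eqref{eq:flip}, $S\setminus\{u\}$ is a non-trivial cut of smaller weight, so it is a union of classes. Hence so is $S$.

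Step~2 dominates the running time and takes $\Oh(mL\log^6 n)$. Since $k-1=\lfloor2\eps\rfloor+1$, the two values of $L$ give (a) and (b).

For (c), compute $\lambda$ and the trees of Lemma~\ref{lem:trees} once. Here $\lfloor2\alpha\rfloor=2$. Then run $\Oh(\log n)$ independent trials. In each, choose one of the trees $T$ uniformly and sample a 1-out contraction $G'$. Take a spanning tree $T'$ of $G'$ from the images of the edges of $T$, and apply Lemma~\ref{lem:two} to $G'$ and $T'$.

All listed cuts are non-trivial cheap cuts of $G$. Conversely, fix a non-trivial cheap cut separating $u$ and $v$. By Lemmas~\ref{lem:trees} and~\ref{lem:firm}, with constant probability it 2-respects $T$ and survives in $G'$. It then 2-respects $T'$. With probability at least $1/7$ it is a symmetric difference of listed cuts, and then one of those separates $u$ and $v$. So with high probability the meet of all listed cuts is $\bigwedge\cB_\eps^{nt}$.

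We compute this meet by hashing, as in~\cite{AL21}. Give each listed cut a random string of $\Theta(\log n)$ bits, and add the string modulo two to its edges in $T'$. The label of a vertex is the sum, over all trials, of the strings on the path from its image to the root of $T'$. The labels of $u$ and $v$ differ by the sum of the strings of the listed cuts that separate them. Grouping vertices by label therefore gives the meet with high probability. Each trial takes time $\Oh(m\log n+n\log^2 n)$, which proves (c).
\end{proof}

\section{Application to the minimum degree threshold}\label{sec:app}

We turn to the second extension proposed in~\cite{AGL22}. Let $\mathcal{K}_\eps^{nt}$ be the set of non-trivial cuts of weight at most $\lambda+\eps\dmin$. The proofs of parts (a) and (b) work for any threshold $\beta\le\alpha\lambda$, so they give near-linear time when $\dmin=\Oh(\lambda)$. In general, Lemma~\ref{lem:firm} reduces the problem to Gomory--Hu trees.

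\begin{theorem}
Fix $0\le\eps<1$. For polynomially bounded integer weights, $\bigwedge\mathcal{K}_\eps^{nt}$ can be computed with high probability in time $m^{1+o(1)}$.
\end{theorem}

\begin{proof}
Let $\beta=\lambda+\eps\dmin$, which is at most $2\dmin$. Sample $\Oh(\log n)$ 1-out contractions, and compute a Gomory--Hu tree of each in time $m^{1+o(1)}$~\cite{ALPS23}. Deleting the tree edges of weight at most $\beta$ gives the meet of the cuts of weight at most $\beta$ in that contraction. All these cuts are in $\mathcal{K}_\eps^{nt}$. By Lemma~\ref{lem:firm}, each cut in $\mathcal{K}_\eps^{nt}$ survives each contraction with constant probability. By a union bound over pairs of vertices, the meet of the $\Oh(\log n)$ partitions is the answer with high probability.
\end{proof}

Replacing the factor $m^{o(1)}$ by a polylogarithm would do the same for the exact value of an undirected maximum flow.

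\begin{proposition}\label{prop:hard}
Fix a rational $0<\eps<1$. Let $G_0$ be a connected graph with positive integer weights, let $s,t$ be vertices, and let $b\ge1$ be an integer. Deciding whether $\lambda(s,t)\le b$ in $G_0$ reduces in linear time to computing $\bigwedge\mathcal{K}_\eps^{nt}$.
\end{proposition}

\begin{proof}
Join a new vertex to $s$ by an edge of weight $1/2$. Then attach a leaf to every vertex, including the new one, by an edge of weight $D=(b-1/2)/\eps\ge1/2$. The resulting graph has $\lambda=1/2$ and $\dmin=D$, so its threshold is $b$. Every $s$--$t$ cut of $G_0$ extends to a non-trivial cut of the same weight. Every $s$--$t$ cut of the new graph restricts to one of $G_0$ of no greater weight. So $s$ and $t$ are in different classes exactly when $\lambda(s,t)\le b$ in $G_0$. Scaling by a constant makes the weights integers.
\end{proof}

\section{Discussion}

The $(1+\eps)$-KT partition of a weighted graph can be found in near-linear time for every constant $\eps$, so the barrier at $\eps=1/2$ noted in~\cite{AGL22} is specific to searching 2-respecting cuts. For the threshold $\lambda+\eps\dmin$ we reach only almost-linear time, and Proposition~\ref{prop:hard} shows what near-linear time would entail.

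Several questions remain. Our leading constant is at least exponential in $\eps$. The loss occurs in the sampling of a bond, the growth of regions, flow-augmentation and the 1-out contraction, and we do not know whether a polynomial dependence is possible. For arbitrary weights the power of the logarithm grows with $\eps$; a version of Lemma~\ref{lem:flow} with a fixed power of $\log n$ in place of $\log(nW)$ would remove this. Finally, our algorithms are randomized, and they find the atoms of the polygon representation without constructing the representation itself.

\end{document}
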